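\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cstE}{\widetilde{E}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}

\title[Primitive divisors for constant $j$-invariant]{Primitive divisors of elliptic divisibility sequences with constant $j$-invariant: an elementary proof}
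\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Naskręcki and Streng on primitive divisors of elliptic divisibility sequences over function fields with constant $j$-invariant.

These theorems say that the optimal Zsigmondy bound is $2$ for ordinary curves, and they determine which terms have a primitive divisor for supersingular curves. We prove both, including their sharpness, over every constant field. The argument is a computation with the equation $y^2+a_1xy+a_3y=x^3+a_2x^2$. It needs no N\'eron models and no classification of reduction types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{elliptic divisibility sequence} records the denominators of the multiples of a point on an elliptic curve. Throughout, $K$ is an arbitrary field of characteristic $p\geq0$, and $F=K(C)$ for a smooth, projective, geometrically irreducible curve $C/K$. Valuations of $F$ are trivial on $K$ and have value group $\mathbf{Z}$. To an elliptic curve $E/F$ and a point $P\in E(F)$ of infinite order one attaches divisors $D_1,D_2,\ldots$ on $C$ by
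\[
v(D_n)=\max\{0,-\tfrac12v(x(nP))\},
\]
where $x$ is computed on a Weierstrass equation that is minimal at $v$. The \emph{rank of apparition} $m(v)=m(P,v)$ is the least $n$ with $v(D_n)>0$, or $\infty$ if there is none. If $m(v)=n$, then $v$ is a \emph{primitive valuation} of $D_n$.

For the analogous sequences over $\QQ$, Silverman \cite{Wieferich} showed that only finitely many terms lack a primitive divisor. Function field versions are due to Ingram, Mah\'e, Silverman, Stange and Streng \cite{IMSSS} for $p=0$, and to Naskręcki \cite{Nas} for ordinary curves with $p>3$. When $j(E)\in K$, Naskręcki and Streng \cite{NS} found exactly which terms can lack one. Our purpose is to simplify the proof of their result.

\subsection{The results}

The pair $(E,P)$ is called \emph{constant} if it is $F$-isomorphic to a pair consisting of an elliptic curve over $K$ and a $K$-rational point. In characteristic $0$, all elliptic curves count as ordinary. We prove the two main theorems of \cite{NS}.

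\begin{theoremA}[{\cite[Theorem A]{NS}}]
Suppose that $E/F$ is ordinary with $j(E)\in K$, that $P\in E(F)$ has infinite order, and that $(E,P)$ is non-constant. Then $D_n$ has a primitive valuation for every $n>2$.

For each ordinary $j\in K$, there is such a pair over $F$ with $j(E)=j$ for which neither $D_1$ nor $D_2$ has a primitive valuation, and there is another for which every term has one.
\end{theoremA}

For a prime $p$, put
\[
S_p=\begin{cases}
\{1,2,3,4,6,8\}&\text{if }p=2,\\
\{1,2,p,2p\}&\text{if }p\equiv1\bmod3,\\
\{1,2,p,2p,3p\}&\text{otherwise.}
\end{cases}
\]
These are the indices marked `$*$' in \cite[Table 1]{NS}.

\begin{theoremB}[{\cite[Theorem B]{NS}}]
Suppose $p>0$ and let $n\geq1$. Consider the non-constant pairs $(E,P)$ over $F$ with $E$ supersingular and $P$ of infinite order.
\begin{enumerate}
\item If $n\notin S_p$, then for each such pair, $D_n$ has a primitive valuation if and only if $p\nmid n$.
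\item If $n\in S_p$, then $D_n$ has a primitive valuation for some such pair, and has none for some other such pair.
\end{enumerate}
\end{theoremB}

\subsection{Known results}

Among later developments, Slob \cite{Slob} treats sequences $nP+Q$ with $Q$ torsion, and Nguyen-Dang and Nguyen \cite{NN} treat large indices prime to $p$ over global function fields with $p>3$. Both concern sufficiently large $n$. The only proof of Theorems A and B that we know of is the one in \cite{NS}.

That proof starts with curves defined over $K$. There $P$ is a morphism $C\to E$, and the primitive valuations can be read off at once from $D_n=P^*[n]^*(O)$; see \cite[Theorem C]{NS}. A general sequence is then compared with one of this kind on a cover of $C$. The comparison is controlled by component groups. These are bounded using the Kodaira--N\'eron classification, Szydlo's extension of it to imperfect residue fields \cite{Szydlo}, and further computations in characteristics $2$ and $3$. The third term for $j=0$ has a proof of its own. The sharpness statements use results on elliptic surfaces and base change for N\'eron models.

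\subsection{Overview and main ideas of the proof}

A pair $(E,P)$ with $2P\neq O$ is described by three coefficients $a_1,a_2,a_3$, unique up to $a_i\mapsto u^ia_i$ (Section~\ref{sec:normal}). As in \cite{NS}, we make $E$ constant over $\Fbar$ and specialise $P$ to a point of order $n$. The main observation is that the resulting valuation is one of good reduction \emph{already over $F$}. Indeed, two coefficients of coprime weights specialise to non-zero values, and this forces the valuation of $u$ to lie in the value group of $F$. So there are no two sequences to compare. Section~\ref{sec:good} obtains the bound of Theorem~A in this way without looking at any bad fibre.

For the supersingular terms with $p\mid n$, we do need the order of $P$ in the component group. Section~\ref{sec:bad} reads it off from the same three coefficients. Section~\ref{sec:examples} contains four examples, checked by hand over $F$ itself, and Section~\ref{sec:main} assembles the theorems.

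Several ingredients are borrowed. The normal form is the usual first step towards Tate's normal form. Lemma~\ref{lem:nonconstant} and its proof are from \cite[Section 3]{NS}. Up to coordinates, the curves in Examples \ref{ex:twist}, \ref{ex:ss2} and~\ref{ex:ord2} are from \cite[Section 7]{NS}, and so is the idea of using a theorem of Katz in Lemma~\ref{lem:t}. The case distinction in Proposition~\ref{prop:d} is the one in Silverman's algorithm for local heights \cite[Theorem 5.2]{Heights}. Bounds at additive places that avoid the classification go back, for the prime-to-$p$ part, to Lenstra and Oort \cite{LO}. We prove everything that we use from these sources.

\section{A normal form}\label{sec:normal}

\subsection{Standard facts}

We use the formulas for Weierstrass equations in \cite[III.1--2]{AEC}, together with the following facts.

Every $j\in K$ is the $j$-invariant of an elliptic curve over $K$. Over an algebraically closed field, an elliptic curve is determined by its $j$-invariant, and it has a point of order $n$ except precisely when it is supersingular and $p\mid n$ \cite[III.1.4, III.6.4]{AEC}. For $p>0$, supersingular $j$-invariants lie in $\FF_{p^2}$, and $j=0$ is supersingular if and only if $p\not\equiv1\bmod3$ \cite[V.3.1, V.4]{AEC}. For every prime $p$ there is a supersingular curve over $\FF_p$ \cite[Theorem 4.1]{Waterhouse}. The assumptions on $C$ give $F\cap\Kbar=K$. In particular, $j(E)\in K$ for all supersingular $E/F$.

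Fix a valuation $v$ of $F$. An integral equation with $v(\Delta)<12$ is minimal, and one with $v(\Delta)=12$ is minimal unless $E$ has good reduction. The points of $E(F)$ with non-singular reduction on a minimal equation form a subgroup $E_0$. Reduction is a homomorphism on $E_0$, and its kernel $E_1$ consists of $O$ and the points with $v(x)<0$. Neither group depends on the minimal equation. If $v(\Delta)>0$ and $v(c_4)>0$, then the reduction is cuspidal, and its smooth locus is geometrically the additive group. See \cite[III.1.4, III.2.5, VII.1--2]{AEC}; the proofs of these assertions need neither completeness nor perfectness.

Thus $m(P,v)$ is the order of $P$ in $E(F)/E_1$. If it is finite, then
\begin{equation}\label{eq:multiple}
m(kP,v)=\frac{m(P,v)}{\gcd(k,m(P,v))}\qquad(k\geq1).
\end{equation}

\subsection{Curves with a point}

We write $[a_1,a_2,a_3]$ for the equation with marked point
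\[
y^2+a_1xy+a_3y=x^3+a_2x^2,\qquad P=(0,0),
\]
and call it a \emph{normal form}. With $b_2=a_1^2+4a_2$, its invariants are
\begin{equation}\label{eq:invariants}
c_4=b_2^2-24a_1a_3,\qquad
\Delta=a_3^2\,(-a_2b_2^2+a_1^3a_3+36a_1a_2a_3-27a_3^2).
\end{equation}
So $a_3\neq0$ for an elliptic curve. To \emph{scale} a Weierstrass equation by $u$ is to multiply $x,y,a_i$ by $u^2,u^3,u^i$ respectively.

\begin{lemma}\label{lem:normal}
Let $E$ be an elliptic curve given by a Weierstrass equation over a field $L$, and let $P\in E(L)$ satisfy $2P\neq O$.
\begin{enumerate}
\item The pair $(E,P)$ has a normal form over $L$, unique up to scaling by $L^*$.
\item If a valuation ring $R$ of $L$ contains $x(P)$, $x(2P)$ and the coefficients of the equation, then a normal form is reached by a change of variables that is invertible over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Move $P$ to the origin and replace $y$ by $y+\lambda x$, where $\lambda$ is the slope of the tangent at $P$. This makes $a_6=a_4=0$. The only changes of Weierstrass coordinates that preserve the origin and the line $y=0$ are scalings, which proves (1). In (2), the element $y(P)$ is integral over $R$ by the equation, and $\lambda$ is integral because $x(2P)=\lambda^2+a_1\lambda-a_2-2x(P)$. So both lie in $R$.
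\end{proof}

On a normal form, the tangent $y=0$ meets the curve again in $-2P=(-a_2,0)$. Hence $3P=O$ if and only if $a_2=0$. The chord through $P$ and $2P$, and the tangent at $-2P$, have slopes
\[
\mu=a_3/a_2-a_1\qquad\text{and}\qquad\nu=a_2/\mu.
\]
So if $a_2$ and $\mu$ are non-zero, as they are when $P$ has infinite order, then
\begin{equation}\label{eq:x}
x(2P)=-a_2,\qquad x(3P)=\mu^2+a_1\mu,\qquad x(4P)=\nu^2+a_1\nu+a_2.
\end{equation}

\section{Primitive valuations of good reduction}\label{sec:good}

In this section $(E,P)$ is a non-constant pair over $F$ with $j(E)\in K$. Choose a Weierstrass curve $\cstE/\Kbar$ with the same $j$-invariant. Let $P'\in\cstE(\Fbar)$ be the image of $P$ under an $\Fbar$-isomorphism $E\to\cstE$.

\begin{lemma}\label{lem:nonconstant}
If $2P\neq O$ and $3P\neq O$, then $P'\notin\cstE(\Kbar)$, and $P$ has infinite order.
\end{lemma}

\begin{proof}
As $a_2a_3\neq0$, the pair has exactly one normal form over $\Fbar$ with $a_2=a_3$, obtained from any other by scaling by $a_2/a_3$. Its coefficients lie in $F$. If $P'\in\cstE(\Kbar)$, then they also lie in $\Kbar$, hence in $K$, and $(E,P)$ is constant. The last assertion follows because all torsion points of $\cstE$ are defined over $\Kbar$.
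\end{proof}

\begin{theorem}\label{thm:good}
Let $P$ have infinite order and let $n\geq3$. If $E$ is supersingular, assume that $p\nmid n$ and $(p,n)\neq(2,3)$. Then $m(v)=n$ for some valuation $v$ of $F$ at which $E$ has good reduction.
\end{theorem}

\begin{proof}
\emph{Choosing a torsion point.} We want a point $T\in\cstE(\Kbar)$ of order $n$ such that $(\cstE,T)$ has normal form $[\alpha_1,\alpha_2,\alpha_3]$ with $(\alpha_1,\alpha_2)\neq(0,0)$. Points of order $n$ exist, and $\alpha_1=\alpha_2=0$ implies $n=3$ and $j(E)=0$. In that one case the hypotheses give $p\neq2,3$. We then take $(\cstE,T)\cong[6,0,9]$, which has $c_4=0$ and $\Delta=-3^9$.

\emph{Specialising.} By Lemma~\ref{lem:nonconstant}, evaluation at $P'$ embeds the function field $\Kbar(\cstE)$ in $\Fbar$. Extend the valuation $\operatorname{ord}_T$ of $\Kbar(\cstE)$ to a valuation $w$ of $\Fbar$. Then $P'$ and $2P'$ reduce to the affine points $T$ and $2T$. By Lemma~\ref{lem:normal}(2), the pair $(\cstE,P')$ has a $w$-integral normal form $[a_1',a_2',a_3']$ that reduces to a normal form of $(\cstE,T)$. In particular, $a_3'$ is a unit, and so is $a_1'$ or $a_2'$.

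\emph{Descending to $F$.} Let $[a_1,a_2,a_3]$ be a normal form of $(E,P)$ over $F$. Then $a_i'=u^ia_i$ for some $u\in\Fbar^*$. So the group $w(F^*)$ contains $3w(u)$, and it contains $w(u)$ or $2w(u)$. Hence it contains $w(u)$. After scaling $[a_1,a_2,a_3]$ by an element of $F^*$, we may assume $w(u)=0$. Now $[a_1,a_2,a_3]$ is integral and reduces to a normal form of $(\cstE,T)$.

Since $\Fbar/F$ is algebraic, $w$ is non-trivial on $F$, so it restricts to a multiple of a valuation $v$. We have shown that $E$ has good reduction at $v$ and that $P$ reduces to a point of order $n$.
\end{proof}

\section{Component groups}\label{sec:bad}

Let $j(E)\in K$, let $v$ be a valuation of bad reduction, and let $d\leq\infty$ be the order of $P$ in $E(F)/E_0$. On a minimal equation, $c_4^3=j(E)\Delta$ gives $v(c_4)>0$, so the reduction is cuspidal. For $p>0$ the group $E_0/E_1$ is therefore killed by $p$, and for finite $d$ we get
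\begin{equation}\label{eq:dp}
m(v)=d\quad\text{if }dP\in E_1,\qquad m(v)=dp\quad\text{otherwise.}
\end{equation}
The following bounds are needed only for Theorem~B. In \cite[Lemma 4.1]{NS} they are taken from the tables of reduction types.

\begin{proposition}\label{prop:d}
Let $P$ have infinite order. Then $d\leq4$. If $d=3$, then $p=3$ or $j(E)=0$. If $d=4$, then $p=2$.
\end{proposition}

\begin{proof}
Assume $d>2$, so that $P$ and $2P$ both reduce to the singular point. Lemma~\ref{lem:normal}(2) gives a minimal equation $[a_1,a_2,a_3]$ whose reduction is singular at $(0,0)$. Thus $k=v(a_3)$ is positive. From $x(2P)=-a_2$ we get $v(a_2)>0$, and then $v(c_4)>0$ gives $v(a_1)>0$. By minimality, we cannot have both $v(a_2)\geq2$ and $k\geq3$. Note that every point with $v(x)\leq0$ lies in $E_0$.

\emph{Case $v(a_2)\geq k$.} Here $k\leq2$ and $v(\mu)\leq0$. By \eqref{eq:x} we have $v(x(3P))=2v(\mu)\leq0$, so $d=3$. Moreover $v(b_2)\geq k$ and $v(c_4)\geq k+1$. The first three terms in the bracket in \eqref{eq:invariants} have valuations at least $3k$, $k+3$ and $2k+1$, all greater than $2k$. If $p\neq3$, it follows that $v(\Delta)=4k$. Then $v(j(E))\geq3-k>0$, so the constant $j(E)$ is $0$.

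\emph{Case $v(a_2)<k$.} Here $v(a_2)=1$ and $k\geq2$, so $v(\mu)\geq1$ and $v(\nu)\leq0$. By \eqref{eq:x} we have $v(x(4P))=2v(\nu)\leq0$, so $d=4$. If $p\neq2$, then $v(b_2)=1$, and \eqref{eq:invariants} gives $v(c_4)=2$ and $v(\Delta)=2k+3\geq7$. Then $v(j(E))<0$, which is impossible.
\end{proof}

\begin{corollary}\label{cor:ss}
Let $E$ be supersingular, let $P$ have infinite order, and let $v$ be any valuation of $F$. If $m(v)$ is finite and divisible by $p$, then $m(v)\in S_p$. In particular, $m(v)$ then divides $12p$.
\end{corollary}

\begin{proof}
A good reduction of $E$ has $j$-invariant $j(E)$, so it has no point of order $p$. Hence $v$ is bad, and $m(v)=ep$ with $e\mid d$ by \eqref{eq:dp}. By Proposition~\ref{prop:d} we have $e\leq4$, where $e=3$ forces $p\not\equiv1\bmod3$, and $e=4$ forces $p=2$.
\end{proof}

\section{Examples}\label{sec:examples}

Each pair below has $j(E)\in K$, has a valuation of bad reduction, and satisfies $2P\neq O$ and $3P\neq O$. So it is non-constant, and $P$ has infinite order by Lemma~\ref{lem:nonconstant}.

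To write the examples over the given field $F$, we need a suitable function $t\in F$. For finite $K$, the following argument is that of Katz \cite[Lemma 16]{Katz}.

\begin{lemma}\label{lem:t}
Let $f\in K[X]$ be separable, with $f(a)\neq0$ for some $a\in K$. Then there is a non-constant $t\in F$ such that all poles of $t$ and all zeros of $f(t)$ are simple, with residue fields separable over $K$.
\end{lemma}

\begin{proof}
It suffices to make $t:C\to\PP^1$ \'etale above $\infty$ and above the roots of $f$. As $C$ is smooth, there is a finite separable map $g:C\to\PP^1$. Its branch locus $B\subset\PP^1(\Kbar)$ is finite.

If $K$ is finite, we can arrange $B\subset\{\infty\}$. Indeed, choose a power $q$ of $p$ with $B\subset\FF_q\cup\{\infty\}$. The functions $X^q-X$ and $X^p+1/X$ have derivatives $-1$ and $-1/X^2$. So $h=g^q-g$ is branched at most above $0$ and $\infty$, and $h^p+1/h$ is branched at most above $\infty$. Replace $g$ by $h^p+1/h$.

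For any $K$, now pick $b\in K\setminus B$ and put $t=a+\lambda/(g-b)$ with $\lambda\in K^*$. This moves $\infty$ to $a$, and moves each finite $\beta\in B$ to $a+\lambda/(\beta-b)\neq\infty$. If $K$ is finite, there is no such $\beta$. If $K$ is infinite, all but finitely many $\lambda$ keep these points away from the roots of $f$.
\end{proof}

\subsection{Examples in characteristic different from 2}

\begin{example}[Any $j\in K$; $D_1=D_2=0$, and rank $2p$ if $p>0$]\label{ex:twist}
Choose an elliptic curve $y^2=f(x)=x^3+ax^2+bx+c$ over $K$ with invariant $j$. The cubic $f$ vanishes on all of $K$ only if $K=\FF_3$ and $f=x^3-x$, and then we use $x^3+x$ instead. Take $t$ from Lemma~\ref{lem:t}, put $r=f(t)$, and let
\[
E:y^2=x^3+arx^2+br^2x+cr^3,\qquad P=(rt,r^2).
\]
Then $j(E)=j$ and $\Delta\in K^*r^6$. Both $x(P)$ and
\[
x(2P)=\tfrac14f'(t)^2-ar-2rt
\]
are polynomials in $t$ of degree at most $4$.

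If $v(t)\geq0$, then $v(r)\in\{0,1\}$, so the equation is minimal and both points are integral. If $v(t)=-1$, scale by $t^{-2}$. This replaces $r$ by the uniformiser $t^{-4}r$ and divides $x$ by $t^4$, so the same conclusions hold. Hence $D_1=D_2=0$.

At a zero $v$ of $r$, the point $P$ reduces to the cusp of $y^2=x^3$, while $x(2P)$ is a unit. So $d=2$, and in particular $3P\neq O$. If $p>0$, then $m(v)=2p$ by \eqref{eq:dp}.
\end{example}

\begin{example}[Supersingular; rank $3p$]\label{ex:3p}
Let $p$ be an odd prime with $p\not\equiv1\bmod3$, and let $t$ be a uniformiser at some valuation $v$ of $F$. Take
\[
(E,P)=\begin{cases}
[t,\,-t^2,\,t^2]&\text{if }p=3,\\
[6t,\,3t-9t^2,\,t]&\text{if }p>3.
\end{cases}
\]
By \eqref{eq:invariants} we have $c_4=0$, and $\Delta=t^9$ or $\Delta=-27t^4(1-4t)^2$ respectively. So $E$ is supersingular and the equation is minimal at $v$. The point $P$ reduces to the cusp of $y^2=x^3$. As $\mu$ is a unit, so is $x(3P)$ by \eqref{eq:x}. Hence $d=3$ and $m(v)=3p$.
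\end{example}

\subsection{Examples in characteristic 2}

Let $p=2$, and take $t$ from Lemma~\ref{lem:t} with $f=X$. Then $v(t)\in\{-1,0,1\}$ for all $v$, and both $1$ and $-1$ occur.

\begin{example}[Supersingular; $D_1=D_3=0$, and ranks $6$ and $8$]\label{ex:ss2}
Let $(E,P)=[0,t,t^2]$. Then $j(E)=0$ and $\Delta=t^8$, and \eqref{eq:x} gives
\[
x(2P)=t,\qquad x(3P)=t^2,\qquad x(4P)=1+t.
\]
The equation is minimal wherever $v(t)\geq0$. At a zero of $t$ we read off $d=4$ and $m(v)=8$. At a pole of $t$, scaling by $t^{-1}$ gives the minimal equation $[0,t^{-1},t^{-1}]$, with $\Delta=t^{-4}$ and $x(3P)=1$. There $d=3$ and $m(v)=6$. As $P$ and $3P$ are integral at every valuation, $D_1=D_3=0$.
\end{example}

\begin{example}[Any $j\in K^*$; $D_1=D_2=0$]\label{ex:ord2}
Put $c=1/j$ and $a=t+c/t^2$, and let
\[
E:y^2+xy=x^3+ax^2+c,\qquad P=(t,0).
\]
Then $\Delta=c$, $j(E)=j$ and $x(2P)=t^2+c/t^2\neq x(P)$. Where $v(t)=0$, the equation is minimal and $P$ and $2P$ are integral. Where $v(t)=\pm1$, scaling by the uniformiser $t^{\pm1}$ makes the equation and both points integral, with $v(\Delta)=12$. So $D_1=D_2=0$ will follow once we show that the reduction at such $v$ is bad.

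Suppose it is good. Then some substitution $x=u^2x'+r$, $y=u^3y'+u^2sx'+r'$ over $F$ turns the displayed equation into an integral one with unit discriminant. As $c$ is a unit, so is $u$. The relations $u^3a_3'=r$ and $u^2a_2'=a+s+s^2+r$ then show that $s^2+s+a$ is integral.

If $v(t)=-1$, this gives $v(s^2+s)=v(a)=-1$. But $v(s^2+s)$ is even whenever it is negative. If $v(t)=1$, then $z=st$ satisfies $v(z^2+tz+c)\geq2$. So $z$ is a unit, and its residue $e$ satisfies $e^2=c$. The residue field is separable over $K$, so $e\in K$. But then $z^2+tz+c=(z+e)^2+tz$ has valuation $1$. In both cases we have a contradiction.
\end{example}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem A]
The first assertion is contained in Theorem~\ref{thm:good}. Let $j\in K$ be ordinary, so $j\neq0$ if $p=2$. Example~\ref{ex:twist} or Example~\ref{ex:ord2} gives a pair $(E,P)$ with $j(E)=j$ and $D_1=D_2=0$.

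The pair $(E,3P)$ is non-constant too, since $E$ has a valuation of bad reduction. For each $n\geq1$, Theorem~\ref{thm:good} gives $v$ with $m(P,v)=3n$, and then $m(3P,v)=n$ by \eqref{eq:multiple}. So every term of the sequence of $(E,3P)$ has a primitive valuation.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is Theorem~\ref{thm:good} if $p\nmid n$, and Corollary~\ref{cor:ss} if $p\mid n$.

For (2), we use Example~\ref{ex:ss2} when $p=2$. When $p$ is odd, we use Example~\ref{ex:twist} with a supersingular $j\in\FF_p$, and also Example~\ref{ex:3p} if $p\not\equiv1\bmod3$. Each of these curves has a valuation of bad reduction, so the pairs stay non-constant when the point is replaced by a multiple. Let $n\in S_p$.

\emph{A pair that breaks the rule in (1).} If $p\nmid n$, then $n\in\{1,2\}$ for odd $p$, and $n\in\{1,3\}$ for $p=2$. So $D_n=0$ in Example~\ref{ex:twist} or Example~\ref{ex:ss2}. If $p\mid n$, then $n$ divides one of the ranks found in the examples: $2p$ or $3p$ for odd $p$, and $6$ or $8$ for $p=2$. By \eqref{eq:multiple}, a suitable multiple of the point has a valuation of rank exactly $n$.

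\emph{A pair that obeys the rule in (1).} Let $(E,Q)$ be any of these examples and put $P=60pQ$. Suppose $p\nmid n$, and let $N\geq12$ be the prime-to-$p$ part of $60$. Theorem~\ref{thm:good} gives $v$ with $m(Q,v)=Nn$, and then $m(P,v)=n$ by \eqref{eq:multiple}. Suppose instead that $p\mid n$. If $m(P,v)=n$, then $m(Q,v)$ is a finite multiple of $p$, so it divides $12p$ by Corollary~\ref{cor:ss}. This gives $m(P,v)=1$, a contradiction. So in this case $D_n$ has no primitive valuation.
\end{proof}

\begin{remark}
Passing to multiples of the point is also a device of \cite[Section 8]{NS}, where $5Q$ is used in the last step. We take $60pQ$ because the multiplier has to remove the ranks divisible by $p$. Multiplication by $5$ would leave the ranks $6$ and $8$ of Example~\ref{ex:ss2} unchanged.
\end{remark}

\end{document}
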